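\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\gol}{\mathfrak{l}}
\newcommand{\gou}{\mathfrak{u}}
\newcommand{\goh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\veps}{\varepsilon}
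\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\ch}{ch}

\title{Differential invariants in parabolic contact geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the homomorphisms of generalized Verma modules for the Heisenberg parabolic subalgebra of every complex simple Lie algebra, and with them the equivariant differential operators on all flat parabolic contact geometries. The infinitesimal character may be singular or non-integral. The inducing module may be any irreducible finite-dimensional module or, more generally, any module annihilated by a maximal ideal with regular infinitesimal character, for example the Segal--Shale--Weil representation. For irreducible finite-dimensional inducing modules, every space of homomorphisms has dimension at most one. The non-zero spaces are described by a short list of pairs of roots, which is the same for all Lie algebras.
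\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Equivariant differential operators between homogeneous vector bundles on a generalized flag manifold $G/P$ are dual to homomorphisms of generalized Verma modules. For a Borel subalgebra these homomorphisms were determined by Verma and by Bernstein, Gelfand and Gelfand \cite{BGG}. For other parabolic subalgebras the problem goes back to Lepowsky \cite{Lep} and is unsolved in general, cf.\ \cite{Kro}. The maps inherited from Verma modules may vanish, non-standard maps appear, and a space of homomorphisms can have dimension two \cite{Irv}. There are two classical families with a complete answer. Boe and Collingwood \cite{BC} treated the parabolic subalgebras coming from groups of real rank one, in regular integral infinitesimal character. Boe, Enright and Shelton \cite{BES} treated those with abelian nilradical, which underlie conformal, projective and Grassmannian geometry.

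The next family consists of the parabolic subalgebras with Heisenberg nilradical. They underlie CR, Lagrangean contact, Lie contact and contact projective geometry, and the exceptional contact geometries. Much of the work on this family concerns particular inducing modules. Barchini, Kable and Zierau \cite{BKZ} and Kubo \cite{Kubo} constructed equivariant systems of order at most four on line bundles. Matumoto \cite{Mat} found the operators between two line bundles for maximal parabolic subalgebras, and K\v{r}i\v{z}ka and Somberg \cite{KSA} analysed the scalar generalized Verma modules in type $A$. Our starting point is their article \cite{KS}, where the inducing module is allowed to be infinite-dimensional. They classify the singular vectors for the Segal--Shale--Weil representation in contact projective geometry, where first order operators had been studied by Kr\'ysl \cite{Kry}. They also anticipate Bernstein--Gelfand--Gelfand sequences attached to infinite-dimensional representations.

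In the present article we solve the classification problem for all Heisenberg parabolic subalgebras. The result, Theorem \ref{thm:main}, covers every irreducible finite-dimensional inducing module and every infinitesimal character. It also covers every inducing module annihilated by a maximal ideal with regular infinitesimal character. The same proof applies to the parabolic subalgebra defined by the highest short root, and hence to quaternionic and octonionic contact geometry. In regular integral character the types $A$, $B$ and $F_4$ have the same Coxeter data as groups of rank one, so that this part of the result overlaps with \cite{BC}. To our knowledge, no classification was available in the types $D_n$, $E_6$, $E_7$, $E_8$ even for regular integral character. We determine the position and the order of every singular vector, but we do not give closed formulas for the operators, and we do not discuss curved analogues.

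Instead of solving differential equations, we work in the graded category $\cO$. The long exact sequences for extensions between Verma modules which we use are due to Gabber and Joseph \cite{GJ}; see also \cite{Car}, and \cite{She} for abelian nilradicals. In general their connecting maps are unknown. The main point of the proof is that in our situation every connecting map which affects homomorphisms can be determined from the grading.

The article is organized as follows. Section \ref{sec:verma} deals with an arbitrary parabolic subalgebra. It reduces the description of singular vectors, for our class of inducing modules, to a principal block of the parabolic category $\cO$. The tools there are theorems of Bernstein and Gelfand, of Soergel, and of Beilinson and Bernstein. Section \ref{sec:contact} introduces the parabolic contact structures and the list of pairs which describes the answer (Definition \ref{def:res}). Section \ref{sec:singular} contains the proof of the classification. In Section \ref{sec:operators} we pass to differential operators, recover the classification of \cite{KS}, and obtain Bernstein--Gelfand--Gelfand resolutions with infinite-dimensional inducing modules. The rules for translation through a wall are derived in Appendix \ref{app}.

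We write $\N$ for the positive and $\N_0$ for the non-negative integers.

\section{Generalized Verma modules with infinite-dimensional inducing modules}
\label{sec:verma}

Let $\gog$ be a complex semisimple Lie algebra with Cartan subalgebra $\goh$, roots $\Delta$, positive roots $\Delta^+$ and half-sum of positive roots $\rho$. Let $\gop=\gol\oplus\gou$ be a standard parabolic subalgebra, $\bar\gou$ the opposite nilradical and $\Delta_\gol$ the root system of $\gol$. For an $\gol$-module $\mV$, on which we let $\gou$ act by zero, we put
\[
M^\gog_\gop(\mV)=U(\gog)\otimes_{U(\gop)}\mV\simeq\bigoplus_{k\in\N_0}U(\bar\gou)_k\otimes\mV .
\]
Here $U(\bar\gou)_k$ is the eigenspace of the grading element of $\gop$ with eigenvalue $-k$. The vectors annihilated by $\gou$ are called singular. They determine the homomorphisms, since
\[
\Hom_\gog(M^\gog_\gop(\mW),M^\gog_\gop(\mV))\simeq\Hom_\gol(\mW,M^\gog_\gop(\mV)^\gou).
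\]
For $\lambda\in\goh^*$, let $\mM_\lambda$ and $\mL_\lambda$ be the Verma module and the simple module for $\gol$ with highest weight $\lambda-\rho$. We set
\[
\Lambda^+=\{\lambda\in\goh^*;\ \langle\lambda,\alpha^\vee\rangle\notin-\N_0\text{ for all }\alpha\in\Delta_\gol\cap\Delta^+\},
\qquad N(\lambda)=M^\gog_\gop(\mL_\lambda).
\]

\begin{definition}
Let $\lambda\in\Lambda^+$ and let $I_\lambda\subset U(\gol)$ be the annihilator of $\mL_\lambda$. An $\gol$-module $\mV$ is \emph{of type $\lambda$} if $I_\lambda\mV=0$.
\end{definition}

The ideals $I_\lambda$ are the maximal ideals of $U(\gol)$ with regular infinitesimal character. Every irreducible finite-dimensional module is of some type $\lambda$. So is every module with an infinitesimal character which is not integral on any root of $\gol$. Another example is the Segal--Shale--Weil representation, on polynomials or on the Schwartz space. No finiteness condition is imposed on $\mV$.

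Let $\Delta_\lambda=\{\alpha\in\Delta;\,\langle\lambda,\alpha^\vee\rangle\in\Z\}$, with Weyl group $W_\lambda$ and with the basis $\Pi_\lambda$ determined by $\Delta^+$. Then $\Pi_\lambda\cap\Delta_\gol$ is a basis of $\Delta_\lambda\cap\Delta_\gol$, whose Weyl group we denote by $W_{\lambda,\gol}$. Let $W_\lambda^\gop$ be the set of shortest representatives of the cosets $W_{\lambda,\gol}w$ in $W_\lambda$. Let $\lambda_0$ be the element of $W_\lambda\lambda$ which is dominant for $\Pi_\lambda$.

Soergel's theorem \cite[Theorem 11]{Soe} states that the block of $\cO$ attached to $\lambda_0$ depends, up to equivalence, only on the Coxeter system $W_\lambda$ and on the stabilizer of $\lambda_0$. The equivalences match the Verma modules with the same label $w\in W_\lambda$. Applied to $\gol$, it extends two facts about finite-dimensional modules to all $\lambda\in\Lambda^+$:
\begin{equation}\label{eq:weyl}
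\mL_\lambda=\mM_\lambda\Big/\sum_{\alpha\in\Pi_\lambda\cap\Delta_\gol}\mM_{s_\alpha\lambda},
\qquad
\ch\mL_\lambda=\sum_{w\in W_{\lambda,\gol}}\det(w)\ch\mM_{w\lambda}.
\end{equation}

Let $Q$ be the root lattice of $\gog$. For $\mu\in\Lambda^+\cap(\lambda+Q)$, we denote by $T_\lambda^\mu$ the translation functor of $\gol$. It is an equivalence between the modules with the respective infinitesimal characters, and $T_\lambda^\mu\mL_\lambda\simeq\mL_\mu$, see \cite[Theorem 4.1]{BG}. Let $\cF$ be the category of functors, from modules of type $\lambda$ to $\gol$-modules, which are direct summands of functors $F\otimes(\cdot)$. Here $F$ runs through the semisimple finite-dimensional $\gol$-modules with weights in $Q$.

\begin{lemma}\label{lem:functors}
Evaluation at $\mL_\lambda$ is an equivalence of $\cF$ with the semisimple category of finite direct sums of the modules $\mL_\mu$, $\mu\in\Lambda^+\cap(\lambda+Q)$.
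\end{lemma}

\begin{proof}
A natural transformation $F\otimes(\cdot)\to F'\otimes(\cdot)$ is given by an element of $\Hom_\C(F,F')\otimes U(\gol)/I_\lambda$. Hence it is determined by its value at the faithful module $\mL_\lambda$. Conversely, a homomorphism $F\otimes\mL_\lambda\to F'\otimes\mL_\lambda$ lifts to $F\otimes\mM_\lambda\to F'\otimes\mM_\lambda$, because $F\otimes\mM_\lambda$ is projective in the category $\cO$ of $\gol$. By \cite[Theorem 3.5]{BG}, every homomorphism of the latter kind is the value of a natural transformation defined on all modules with the infinitesimal character of $\mM_\lambda$. So the evaluation is fully faithful.

By \eqref{eq:weyl}, the coefficient of $\ch\mM_\nu$ in $\ch(F\otimes\mL_\lambda)$ is a $W_{\lambda,\gol}$-alternating function of $\nu\in\lambda+Q$. Therefore all composition factors of $F\otimes\mL_\lambda$ are of the form $\mL_\mu$ with $\mu\in\Lambda^+$. These modules lie in distinct blocks of $\cO$ and have no self-extensions there, so $F\otimes\mL_\lambda$ is semisimple. Each $\mL_\mu$ is the value of $T_\lambda^\mu$.
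\end{proof}

In particular, every morphism in $\cF$ is a projection onto a direct summand followed by the inclusion of a direct summand. Kernels and exactness in $\cF$ can thus be computed at $\mL_\lambda$, and the result is valid for every module of type $\lambda$.

Let $\gog'$ be the semisimple Lie algebra with root system $\Delta_\lambda$, and let $\gop'$ be its parabolic subalgebra given by $\Pi_\lambda\cap\Delta_\gol$. For $w\in W^\gop_\lambda$, let $N_w$ be the generalized Verma module of $(\gog',\gop')$ with highest weight $w\rho'-\rho'$. The next statement removes both non-integrality and singularity. It is a formal consequence of known theorems.

\begin{proposition}\label{prop:regular}
Let $\lambda,\mu\in\Lambda^+$. If $\mu\notin W_\lambda\lambda$, then $\Hom_\gog(N(\mu),N(\lambda))=0$. Otherwise, let $x\in W_\lambda$ be the shortest element with $x\lambda_0=\lambda$ and $y\in W_\lambda$ the longest element with $y\lambda_0=\mu$. Then $x,y\in W_\lambda^\gop$ and
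\[
\Hom_\gog(N(\mu),N(\lambda))\simeq\Hom_{\gog'}(N_y,N_x).
\]
\end{proposition}

\begin{proof}
The first claim is the linkage principle. If $w\lambda_0\in\Lambda^+$ and $\alpha\in\Pi_\lambda\cap\Delta_\gol$, then $w^{-1}\alpha$ pairs positively with $\lambda_0$. So it is a positive root, and $w\in W^\gop_\lambda$. By \eqref{eq:weyl}, $N(\lambda)$ and $N(\mu)$ are quotients of Verma modules by sums of specified Verma submodules. Soergel's theorem therefore allows us to assume that $(\gog,\gop)=(\gog',\gop')$ and that $\lambda_0$ is integral.

Let $T$ be the translation functor from $\rho$ to $\lambda_0$, and $T^*$ the translation in the other direction. We use the following standard properties, see \cite[Chapters 7 and 9]{Hum}. We have $TN_x\simeq N(\lambda)$ and $TN_y\simeq N(\mu)$. Since $y$ is longest in its coset, $T$ does not annihilate the simple quotient of $N_y$. Since $x$ is shortest in its coset, $N_x$ is a submodule of $T^*N(\lambda)$. By adjunction, $T$ then annihilates no non-zero submodule of $N_x$.

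Now restrict $T$ to the modules on which the center of $U(\gog)$ acts by scalars. Under localization it becomes a twist by a line bundle followed by taking global sections. As $\lambda_0$ is dominant, this restriction is exact and has a left adjoint $T'$ whose unit $\mathrm{id}\to TT'$ is an isomorphism, see \cite{BB} and \cite{BGi}. Hence $T$ annihilates the kernel and the cokernel of the counit $T'TN_y\to N_y$. The cokernel is zero by the property of $N_y$ stated above. The kernel is mapped to zero by every homomorphism into $N_x$. Consequently, $T$ induces an isomorphism
\begin{equation}\label{eq:T}
\Hom(N_y,N_x)\simeq\Hom(T'TN_y,N_x)\simeq\Hom(TN_y,TN_x).
\end{equation}
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\lambda\in\Lambda^+$. For every $\gol$-module $\mV$ of type $\lambda$ there is an isomorphism of $\gol$-modules, natural in $\mV$,
\[
M^\gog_\gop(\mV)^\gou\simeq\bigoplus_{\mu\in\Lambda^+\cap W_\lambda\lambda}\Hom_\gog(N(\mu),N(\lambda))\otimes T_\lambda^\mu\mV .
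\]
\end{theorem}

\begin{proof}
The singular vectors of degree $k$ form the kernel of the action map
\[
U(\bar\gou)_k\otimes\mV\to\gou^*\otimes\bigoplus_{j<k}U(\bar\gou)_j\otimes\mV,
\]
which is a morphism in $\cF$. At $\mV=\mL_\lambda$ the sum of these kernels is semisimple and contains $\mL_\mu$ with multiplicity $\dim\Hom_\gog(N(\mu),N(\lambda))$. Lemma \ref{lem:functors} and Proposition \ref{prop:regular} give the result.
\end{proof}

\section{The parabolic contact structures}
\label{sec:contact}

\subsection{The flat models}

From now on $\gog$ is simple, $\gamma$ is its highest root, and $\gop$ is the standard parabolic subalgebra with $\Delta_\gol=\{\alpha\in\Delta;\,\alpha\perp\gamma\}$. The coroot $\gamma^\vee$ defines a grading
\[
\gog=\gog_{-2}\oplus\gog_{-1}\oplus\gog_0\oplus\gog_1\oplus\gog_2,\qquad \gol=\gog_0,\qquad\dim\gog_{\pm2}=1,
\]
and $\gou=\gog_1\oplus\gog_2$ is a Heisenberg algebra. The real forms of the pairs $(\gog,\gop)$ give the flat models $G/P$ of all parabolic contact geometries, see \cite[Section 4.2]{CS}. In this case we write $\tilde\alpha=\alpha^\vee$ for $\alpha\in\Delta$.

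If $\Delta$ has two root lengths, we also allow $\gamma$ to be the highest short root, with $\gop$ defined in the same way. Then we write $\tilde\alpha=\alpha$. In both cases $\tilde\gamma$ is the dominant short root of the root system $\tilde\Delta=\{\tilde\alpha;\,\alpha\in\Delta\}$. A root of $\tilde\Delta$ is called \emph{short} if it has the length of $\tilde\gamma$; in the simply laced case all roots are short.

\subsection{Resonant pairs}

Fix $\lambda\in\Lambda^+$ and put
\[
\Psi=\{\tilde\alpha;\,\alpha\in\Delta_\lambda\},\qquad\Pi=\{\tilde\alpha;\,\alpha\in\Pi_\lambda\},\qquad\cB=W_\lambda\tilde\gamma .
\]
The map $w\mapsto w^{-1}\tilde\gamma$ is a bijection $W^\gop_\lambda\to\cB$. If $\tilde\gamma\in\Psi$, then $\cB$ is the set of short roots of one irreducible component of $\Psi$. Otherwise $\cB$ and $\Psi$ are disjoint. For a vector $\beta$ and a root $\alpha\in\Psi$ we abbreviate $\beta_\alpha=\langle\beta,\alpha^\vee\rangle$. Since $\cB$ consists of short roots of $\tilde\Delta$, we have
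\begin{equation}\label{eq:small}
\beta_\alpha\in\{-1,0,1\}\qquad\text{for }\beta\in\cB,\ \alpha\in\Psi,\ \alpha\neq\pm\beta .
\end{equation}

We write $\delta\geq0$ if $\delta=\sum_{\alpha\in\Pi}m_\alpha\alpha$ with $m_\alpha\in\N_0$. Then $\htt\delta=\sum m_\alpha$, and $\supp\delta=\{\alpha;\,m_\alpha\neq0\}$ is regarded as a subdiagram of the Dynkin diagram of $\Psi$. All types below refer to $\Psi$. In the contact case they are therefore dual to the types in $\gog$. A diagram of type $B_k$ has exactly one short simple root, and a single short simple root counts both as $A_1$ and as $B_1$. A pair $(\beta,\beta')$ of elements of $\cB$ is \emph{mixed} if $\beta$ and $-\beta'$ are positive roots of $\Psi$, and \emph{unmixed} otherwise.

\begin{definition}\label{def:res}
\begin{enumerate}
\item[1)] An unmixed pair $(\beta,\beta')$ is \emph{resonant} if $\beta-\beta'\geq0$, the vector $\beta+\beta'$ is orthogonal to $\supp(\beta-\beta')$, and every connected component of $\supp(\beta-\beta')$ is simply laced or of type $B_3$.
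\item[2)] A mixed pair $(\beta,-\eta)$ is \emph{resonant} if $\beta$ and $\eta$ are, in either order, one of the following:
\begin{enumerate}
\item[(a)] two adjacent simple roots;
\item[(b)] $\xi$ and $\xi+\alpha_0$, where $\supp\xi$ is of type $B_k$, $k\geq1$, and $\alpha_0$ is a short simple root adjacent to the short simple root in $\supp\xi$;
\item[(c)] $\alpha_0$ and $\gamma_I$, where $I\subset\Pi$ is of type $C_3$, $D_k$ ($k\geq4$), $E_6$, $E_7$, $E_8$ or $F_4$, the root $\gamma_I$ is the highest short root of $I$, and $\alpha_0$ is the element of $I$ not orthogonal to $\gamma_I$;
\item[(d)] equal roots, with support of type $A_k$ ($k\geq1$), $C_k$ ($k\geq3$) or $F_4$.
\end{enumerate}
\end{enumerate}
\end{definition}

In (b) we have $k\leq3$, and $\supp(\xi+\alpha_0)$ is of type $A_2$, $C_3$ or $F_4$ according as $k=1$, $2$ or $3$. In (c) we have $\htt\gamma_I\geq4$.

For $\mu\in\Lambda^+\cap W_\lambda\lambda$, take $x$ and $y$ as in Proposition \ref{prop:regular} and put
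\begin{equation}\label{eq:S}
\beta(\lambda)=x^{-1}\tilde\gamma,\qquad\beta'(\mu)=y^{-1}\tilde\gamma,\qquad
S(\lambda)=\{\mu\in\Lambda^+\cap W_\lambda\lambda;\ (\beta(\lambda),\beta'(\mu))\text{ is resonant}\}.
\end{equation}
The element $\beta(\lambda)$ is dominant, and $\beta'(\mu)$ is antidominant, for the stabilizer of $\lambda_0$.

\section{Homomorphisms and singular vectors}
\label{sec:singular}

We write $N_\beta$ for $N_w$ if $\beta=w^{-1}\tilde\gamma$. These modules have natural gradings, recalled in Appendix \ref{app}. Let $E^i_j(\beta,\beta')$ be the part of degree $j$ of
\[
E^i(\beta,\beta')=\Ext^i(N_{\beta'},N_\beta),
\]
computed in the parabolic category $\cO$ of $(\gog',\gop')$. This degree is not the order of the corresponding differential operator. Our task is to find $E^0(\beta,\beta')$, and we shall use nothing about these spaces except the following rules, proved in the appendix.

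\begin{lemma}\label{lem:rules}
Let $\beta,\beta'\in\cB$, $\alpha\in\Pi$ and $s=s_\alpha$.
\begin{enumerate}
\item[\rm(R0)] $E^i(\beta,\beta')=0$ unless $\beta-\beta'\geq0$. The space $E^i_j(\beta,\beta)$ is $\C$ for $i=j=0$ and zero otherwise.
\item[\rm(R1)] If $\beta_\alpha\beta'_\alpha>0$, then $E^i_j(\beta,\beta')\simeq E^i_j(s\beta,s\beta')$.
\item[\rm(R2)] If $\beta_\alpha>0=\beta'_\alpha$, then $E^i_j(\beta,\beta')\simeq E^{i-1}_{j+1}(s\beta,\beta')$. If $\beta_\alpha=0>\beta'_\alpha$, then $E^i_j(\beta,\beta')\simeq E^{i-1}_{j+1}(\beta,s\beta')$. In both cases $E^0(\beta,\beta')=0$.
\item[\rm(R3)] If $\beta_\alpha>0>\beta'_\alpha$, there is an exact sequence
\[
0\to E^0_{j-1}(s\beta,\beta')\to E^0_j(\beta,\beta')\to E^0_j(s\beta,s\beta')\to E^1_{j-1}(s\beta,\beta').
\]
Moreover, if $E^i_j(\beta,\beta')\neq0$, then one of the spaces $E^{i-1}_{j+1}(s\beta,\beta')$, $E^i_{j-1}(s\beta,\beta')$, $E^i_j(s\beta,s\beta')$ is non-zero.
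\item[\rm(R4)] Let $\alpha_1,\dots,\alpha_k\in\Pi$ be mutually orthogonal, with $\beta_{\alpha_m}>0>\beta'_{\alpha_m}$ for all $m$. If $\beta'\neq s_{\alpha_1}\cdots s_{\alpha_k}\beta$, then $E^0_j(\beta,\beta')=0$ for $j\leq k$.
\end{enumerate}
\end{lemma}

In the situation of (R3) we call $(s\beta,\beta')$ the \emph{first} and $(s\beta,s\beta')$ the \emph{second reduction} of $(\beta,\beta')$ along $\alpha$. By (R1), the first reduction may be replaced by $(\beta,s\beta')$. Hence the system of rules is invariant under $(\beta,\beta')\mapsto(-\beta',-\beta)$, and so is everything deduced from it.

When $\cB$ is minuscule, the next lemma is a reformulation of a case of \cite{BES}.

\begin{lemma}\label{lem:unmixed}
For an unmixed pair, $E^0(\beta,\beta')$ is one-dimensional if the pair is resonant, and zero otherwise.
\end{lemma}

\begin{proof}
Put $\delta=\beta-\beta'$ and $\sigma=\beta+\beta'$. By (R0) we may assume $\delta\geq0$ and $\delta\neq0$, and we argue by induction on $\htt\delta$. Every component of $\supp\delta$ contains a root $\alpha$ with $\delta_\alpha>0$. For such $\alpha$, neither $\beta$ nor $\beta'$ equals $\pm\alpha$. Indeed, $\beta=-\alpha$ or $\beta'=\alpha$ would give $\delta_\alpha\leq0$, while $\beta=\alpha$ or $\beta'=-\alpha$ would give $\delta=0$ because the pair is unmixed. So by \eqref{eq:small} there are two possibilities.
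\begin{itemize}
\item $\delta_\alpha=1$. Then (R2) applies and replaces $\delta$ by $\delta-\alpha$.
\item $\delta_\alpha=2$. Then $\sigma_\alpha=0$ and (R3) applies. The two reductions replace $(\delta,\sigma)$ by $(\delta-\alpha,\sigma-\alpha)$ and by $(\delta-2\alpha,\sigma)$.
\end{itemize}
All the new pairs are unmixed.
\smallskip

\noindent\emph{Step 1. If $E^0(\beta,\beta')\neq0$, then it is one-dimensional and $\sigma\perp\supp\delta$.}
We must have $\delta_\alpha=2$. Then the coefficient of $\alpha$ in $\delta$ equals $1$ if and only if $\alpha$ is an isolated vertex of $\supp\delta$. If $\alpha$ is isolated, the second reduction contributes nothing by (R0). If $E^0$ is non-zero for the first reduction, then $\sigma-\alpha\perp\supp(\delta-\alpha)$ by induction. Since $(\sigma-\alpha)_\alpha=-2$, the root $\alpha$ is not in $\supp(\delta-\alpha)$, and so it is isolated in $\supp\delta$. Thus
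\begin{equation}\label{eq:step}
\begin{aligned}
E^0_j(\beta,\beta')&\simeq E^0_{j-1}(s\beta,\beta')&&\text{if $\alpha$ is isolated},\\
E^0_j(\beta,\beta')&\hookrightarrow E^0_j(s\beta,s\beta')&&\text{otherwise},
\end{aligned}
\end{equation}
and both claims follow by induction.
\smallskip

\noindent\emph{Step 2. If $E^0(\beta,\beta')\neq0$, then the pair is resonant.}
Let $C$ be a component of $\supp\delta$ which is not simply laced, and let $\delta_C$ be the part of $\delta$ supported on $C$. As $\sigma\perp\supp\delta$, the projection of $\beta$ to the span of $C$ is $\frac12\delta_C$. Further, $\beta$ is not a root of $C$, since otherwise $\sigma$ would lie in the span of $\supp\delta$, so that $\sigma=0$ and the pair would be mixed. By \eqref{eq:small}, $\frac12\delta_C$ is conjugate to a minuscule weight. In the usual coordinates, either $C$ is of type $C_k$, $k\geq2$, and $\delta_C=2\veps_1$, or $C$ is of type $B_k$, $k\geq3$, and $\delta_C=(\pm1,\dots,\pm1)$ has positive partial sums. In the latter case $k\leq4$, because $|\delta|^2\leq4|\tilde\gamma|^2\leq4|\veps_1|^2$.

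We exclude $C_k$ and $B_4$ by means of \eqref{eq:step}. A second reduction turns a component $C_k$, $k\geq3$, into a component $C_{k-1}$. For $B_4$, successive second reductions give
\[
(1,1,1,1)\to(1,1,1,-1)\to(1,1,-1,1)\to(1,-1,1,1).
\]
The first three vectors are all the possible values of $\delta_C$, and the last has support of type $A_1\times C_2$. So it suffices to exclude a component $C_2$. The other components can be removed by \eqref{eq:step}, which leaves $\delta=2\alpha_1+\alpha_2$ with $\alpha_1$ short and $\alpha_2$ long. The second reduction along $\alpha_1$ has difference $\alpha_2$, so $E^0(\beta,\beta')$ is concentrated in degree $1$. It vanishes by (R4).
\smallskip

\noindent\emph{Step 3. If the pair is resonant, then $E^0(\beta,\beta')\neq0$.}
Suppose first that $\supp\delta$ is simply laced. Put $r(\delta)=\sum_C|\delta_C|^2/|\alpha_C|^2$, where $C$ runs through its components and $\alpha_C\in C$. For $\alpha\in\supp\delta$ we have $r(\delta-m\alpha)=r(\delta)-m\delta_\alpha+m^2$. So (R2) and the second reduction preserve $r$, whereas the first reduction lowers it by one. By induction, (R0), (R2) and the last assertion of (R3) give
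\begin{equation}\label{eq:depth}
E^i_j(\beta,\beta')=0\qquad\text{for }i+j>r(\delta)
\end{equation}
for every unmixed pair with simply laced $\supp\delta$.

For a resonant pair we now show that $E^0_{r(\delta)}(\beta,\beta')\neq0$. As $\sigma_\alpha=0$, we have $\delta_\alpha=2$. If $\alpha$ is isolated, the first reduction is resonant and \eqref{eq:step} applies. Otherwise the second reduction is resonant and has a non-zero homomorphism of degree $r(\delta)$. The obstruction to lifting it in (R3) lies in $E^1_{r(\delta)-1}(s\beta,\beta')$. This space vanishes by \eqref{eq:depth}, since $r(\delta-\alpha)=r(\delta)-1$.

Finally, let $C$ be a component of type $B_3$. Then $\delta_C=(1,1,1)$ or $\delta_C=(1,1,-1)$. The second reduction in $C$ replaces it by $(1,1,-1)$ or by $(1,-1,1)$, and is resonant. The first reduction replaces it by $(1,1,0)$ or by $(1,0,0)$. To these, (R2) applies twice in succession:
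\[
(1,1,0)\to(1,0,1)\to(0,1,1),\qquad(1,0,0)\to(0,1,0)\to(0,0,1).
\]
Hence $E^1(s\beta,\beta')=0$, and (R3) completes the induction.
\end{proof}

In the rest of the proof, $\beta,\eta\in\cB$ are positive roots of $\Psi$. A \emph{descent} of a non-simple root $\beta\in\cB$ is a simple root $\alpha$ with $\beta_\alpha=1$. Every non-simple positive $\beta$ has a descent, and then $\beta-\alpha\in\cB$ is positive.

\begin{lemma}\label{lem:line}
If $\beta+\eta$ is a short root, then $E^i(\beta,-\eta)=0$ for $i<\htt(\beta+\eta)-2$.
\end{lemma}

\begin{proof}
Consider a pair whose difference $\delta$ is a non-simple positive short root, and take $\alpha\in\Pi$ with $\delta_\alpha=1$. The values of the pair on $\alpha^\vee$ are $(1,0)$, $(0,-1)$, $(2,1)$ or $(-1,-2)$. In the first two cases (R2) applies and lowers $i$ by one. In the last two cases (R1) applies and turns a mixed pair into an unmixed one, so this happens at most once. Each step replaces $\delta$ by the short root $\delta-\alpha$. Starting from $(\beta,-\eta)$, we can make $\htt(\beta+\eta)-1$ steps.
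\end{proof}

\begin{lemma}\label{lem:mixed}
Let $\beta\neq\eta$. Then $E^0(\beta,-\eta)$ is one-dimensional in the cases {\rm(a)}, {\rm(b)}, {\rm(c)} of Definition \ref{def:res}, and zero otherwise. In the case {\rm(b)} it lies in degree $2$.
\end{lemma}

\begin{proof}
\emph{Step 1. One of the roots is simple.} By symmetry, let $\eta=\alpha\in\Pi$. If $\beta_\alpha=0$, then $E^0(\beta,-\alpha)=0$ by (R2). If $\beta_\alpha=-1$, then $\beta+\alpha$ is a short root, and by Lemma \ref{lem:line} the space vanishes unless $\beta$ is simple. For simple $\beta$, (R1) identifies it with $E^0(\beta+\alpha,\alpha)$, which is one-dimensional of degree $1$ by \eqref{eq:step}. This is the case (a).

Let $\beta_\alpha=1$. The reductions along $\alpha$ are $(\beta-\alpha,-\alpha)$ and $(\beta-\alpha,\alpha)$. By the previous paragraph, the first has a non-zero homomorphism exactly when $\htt\beta=2$. Then the second contributes nothing, and we obtain the case (b) with $k=1$, in degree $2$.

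If $\htt\beta\geq3$, then $E^0(\beta,-\alpha)$ embeds into $E^0(\beta-\alpha,\alpha)$, which is given by Lemma \ref{lem:unmixed}. Resonance of $(\beta-\alpha,\alpha)$ requires $\beta-2\alpha\geq0$ and $\beta\perp\supp(\beta-2\alpha)$. This means that $\beta=\gamma_I$ for $I=\supp\beta$, that $\alpha$ is the only element of $I$ not orthogonal to $\gamma_I$, and that $\alpha$ has coefficient $2$ in $\gamma_I$. The last condition excludes the types $A$ and $B$. For $I$ of type $C_k$ ($k\geq3$), $F_4$ or $G_2$, the diagram $I\setminus\{\alpha\}$ is of type $A_1\times C_{k-2}$, $B_3$ or $A_1$, respectively. For the types $D$ and $E$ it is simply laced. So the second reduction is resonant precisely for the types listed in (c) and for $G_2$. For $G_2$ its homomorphism has degree $1$, and $E^0(\beta,-\alpha)=0$ by (R4). For the types in (c) we have $\htt\beta\geq4$, so $E^1(\beta-\alpha,-\alpha)=0$ by Lemma \ref{lem:line}. Then $E^0(\beta,-\alpha)$ is one-dimensional by (R3).
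\smallskip

\noindent\emph{Step 2. If $E^0(\beta,-\eta)\neq0$, then $\{\beta,\eta\}$ is of type {\rm(a)}, {\rm(b)} or {\rm(c)}.}
We first observe the following.
\begin{itemize}
\item[$(*)$] If a simple root $\alpha$ takes the values $1$ and $-1$ on the two members of a pair of type (a), (b) or (c), then the pair is of type (b) and $\alpha=\alpha_0$.
\end{itemize}
Indeed, a simple root never gives the value $1$ on a simple root. On $\gamma_I$ only $\alpha_0$ gives the value $1$, and it gives $2$ on itself. In the case (b) we get $(\alpha_0)_\alpha=\pm2$, which forces $\alpha=\alpha_0$ since $\alpha_0$ is short.

We use induction on $\htt\beta+\htt\eta$ and, for a fixed sum, on the smaller of the two heights. By symmetry and Step 1, assume $2\leq\htt\beta\leq\htt\eta$. Let $\alpha$ be any descent of $\beta$. By (R2), $\eta_\alpha\neq0$. Suppose that $\eta_\alpha=-1$. By (R1) and induction, $\{\beta-\alpha,\eta+\alpha\}$ is in the list, and $(*)$ shows that its members differ by $\alpha$. But their heights differ by at least two. Therefore
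\begin{equation}\label{eq:descent}
\text{every descent of $\beta$ is a descent of $\eta$.}
\end{equation}

Fix a descent $\alpha$ of $\beta$. The pair $\{\beta-\alpha,\eta\}$ is not in the list, since $(*)$ would give $\eta=\beta$. So the first reduction contributes nothing, and $\{\beta-\alpha,\eta-\alpha\}$ is in the list. Both its members have the value $-1$ on $\alpha^\vee$. It is not of type (a), because a Dynkin diagram contains no triangle. It is not of type (c) either, because $\alpha$ would lie outside $I$ and be adjacent to $\alpha_0$, whence $(\gamma_I)_\alpha\leq-2$.

Thus $\beta=\xi+\alpha$ and $\eta=\beta+\alpha_0$, with $\xi$ and $\alpha_0$ as in (b). The root $\xi$ is dominant for its support, so $\alpha$ lies outside $\supp\xi$ and is adjacent to it. If $\alpha$ is long, we are in a component of type $C_n$ or $F_4$. Then $\supp\beta$ is of type $B_{k+1}$, and $\{\beta,\eta\}$ is of type (b). If $\alpha$ is short, it is adjacent to the short simple root $\alpha_1\in\supp\xi$. Then $\alpha_1$ has the two short neighbours $\alpha$ and $\alpha_0$, so $k=1$ and $\xi=\alpha_1$. But now $\beta_{\alpha_1}=1$ and $\eta_{\alpha_1}=0$, contrary to \eqref{eq:descent}.
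\smallskip

\noindent\emph{Step 3. The case {\rm(b)} with $k=2,3$.}
By symmetry, let $\eta=\beta+\alpha_0$ with $\supp\beta$ of type $B_k$. Let $\alpha$ be the long simple root at the end of $\supp\beta$; it is a descent of both roots. The second reduction along $\alpha$ is of type (b) with $k-1$ in place of $k$. For the first reduction, $(\beta-\alpha)+\eta$ is a short root of height $2k\geq4$, so $E^0$ and $E^1$ vanish by Lemma \ref{lem:line}. By (R3) and induction on $k$, the space $E^0(\beta,-\eta)$ is one-dimensional of degree $2$.
\end{proof}

\begin{lemma}\label{lem:opposite}
The space $H(\beta)=E^0(\beta,-\beta)$ is one-dimensional in the case {\rm(d)} of Definition \ref{def:res}, and zero otherwise.
\end{lemma}

\begin{proof}
If $\beta$ is simple, $H(\beta)$ is one-dimensional of degree $1$ by (R0) and (R3). Let $\beta$ be non-simple. Then $H(\beta)$ vanishes in degree $1$ by (R4). For a descent $\alpha$ of $\beta$ and $\xi=\beta-\alpha$, the rule (R3) reads
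\begin{equation}\label{eq:opp}
0\to E^0_{j-1}(\xi,-\beta)\to H(\beta)_j\to H(\xi)_j\to E^1_{j-1}(\xi,-\beta).
\end{equation}
By Lemma \ref{lem:mixed}, the first term vanishes unless $\{\xi,\beta\}$ is of type (b).

Suppose that $\supp\beta$ is of type $B_k$, $k\geq2$, or $G_2$. It contains no two adjacent short roots, so (b) occurs neither for $\beta$ nor for a smaller root. Iterating \eqref{eq:opp}, we see that $H(\beta)$ is concentrated in degree $1$. Hence it is zero.

Suppose that $\{\xi,\beta\}$ is of type (b) for some descent. By what we have just seen, $H(\xi)$ is zero outside degree $1$. So $H(\beta)$ is one-dimensional of degree $3$.

Next consider the remaining roots $\beta$ with support of type $A_k$ ($k\geq2$), $C_k$ ($k\geq3$) or $F_4$. For each of them we exhibit a descent $\alpha$ of $\beta$ and a descent $\alpha'$ of $\xi=\beta-\alpha$ with $\beta_{\alpha'}=0$. The simple roots of the support are numbered as in Bourbaki.
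\begin{itemize}
\item In type $A_k$, $k\geq3$, take $(\alpha,\alpha')=(\alpha_1,\alpha_2)$.
\item In type $C_k$ we have $\beta=\veps_1+\veps_m$ with $2\leq m\leq k$. Take $(\alpha_m,\alpha_{m+1})$ if $m<k$, and $(\alpha_1,\alpha_2)$ if $m=k\geq4$. The root with $m=k=3$ falls under (b).
\item In type $F_4$, write the roots by their coefficients. For $\beta=1121$, $1221$, $1231$, $1232$ take $(\alpha_3,\alpha_4)$, $(\alpha_2,\alpha_1)$, $(\alpha_3,\alpha_2)$, $(\alpha_4,\alpha_3)$, respectively. The root $1111$ falls under (b).
\end{itemize}
In every case $\supp\xi$ is again of type $A_{k}$ ($k\geq2$), $C_k$ ($k\geq3$) or $F_4$. By (R2), we have $E^0(\xi,-\beta)=0$ and $E^1(\xi,-\beta)\simeq E^0(\xi-\alpha',-\beta)$. The last space is zero by Lemma \ref{lem:mixed}, because no pair in the list has heights differing by two. Hence \eqref{eq:opp} gives $H(\beta)\simeq H(\xi)$. By induction, $H(\beta)$ is one-dimensional of degree $3$.

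Finally, let $\supp\beta$ be of type $D$ or $E$, and let $\beta_0$ be the sum of the simple roots of its subdiagram of type $D_4$. Then $\beta-\beta_0\geq0$, so $\beta_0$ is reached from $\beta$ by a sequence of descents. The type (b) does not occur along the way, and therefore $H(\beta)$ embeds into $H(\beta_0)$. In turn, $H(\beta_0)$ embeds into $H(\xi)$ for a root $\xi$ with support of type $A_3$, so it is concentrated in degree $3$. But $\beta_0$ has three mutually orthogonal descents, and the product of their reflections takes $\beta_0$ to a simple root. By (R4), $H(\beta_0)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gog$ be a complex simple Lie algebra, and let $\gop$ be its Heisenberg parabolic subalgebra or the parabolic subalgebra defined by the highest short root. Let $\lambda\in\Lambda^+$, and let $S(\lambda)$ be given by \eqref{eq:S} and Definition \ref{def:res}.
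\begin{enumerate}
\item[\rm1)] For every $\mu\in\Lambda^+$ we have
\[
\dim\Hom_\gog(N(\mu),N(\lambda))=
\begin{cases}1,&\text{if $\mu\in S(\lambda)$},\\0,&\text{otherwise}.\end{cases}
\]
\item[\rm2)] For every $\gol$-module $\mV$ of type $\lambda$, the space of singular vectors is
\[
M^\gog_\gop(\mV)^\gou\simeq\bigoplus_{\mu\in S(\lambda)}T_\lambda^\mu\mV .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:regular}, the space in 1) is zero for $\mu\notin W_\lambda\lambda$, and is $E^0(\beta(\lambda),\beta'(\mu))$ otherwise. The latter is computed in Lemmas \ref{lem:unmixed}, \ref{lem:mixed} and \ref{lem:opposite}. Part 2) follows from Theorem \ref{thm:transfer}.
\end{proof}

The summand with $\mu=\lambda$ is $1\otimes\mV$. If $\mV$ is simple, then all the summands are simple. Every non-zero submodule of $M^\gog_\gop(\mV)$ contains a singular vector, so in this case $M^\gog_\gop(\mV)$ is simple if and only if $S(\lambda)=\{\lambda\}$.

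\section{Equivariant differential operators on the flat models}
\label{sec:operators}

Let $G/P$ be the flat model of a parabolic contact geometry. We consider $\gog$-equivariant operators on the open Schubert cell, so the component group of $P$ plays no role. Homomorphisms $M^\gog_\gop(\mW)\to M^\gog_\gop(\mV)$ correspond to equivariant differential operators from the bundle induced by the contragredient of $\mV$ to the bundle induced by the contragredient of $\mW$. This is classical in finite dimensions, and it is extended to smooth modules in \cite[Section 4]{KS}. The isomorphism in Theorem \ref{thm:main} is given by matrices with entries in $U(\gol)$, so it is continuous when $\mV$ is a smooth module.

Hence every $\mu\in S(\lambda)$ gives an equivariant differential operator, and these generate all the others by linear combinations and composition with bundle maps. If derivatives transverse to the contact distribution are counted twice, the order of this operator is
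\[
\langle\lambda-\mu,\gamma^\vee\rangle=\langle\lambda_0,\beta(\lambda)-\beta'(\mu)\rangle .
\]
In particular, between two irreducible bundles of finite rank there is at most one equivariant differential operator up to a multiple.

\subsection{Contact powers and other examples}

We first decide when there is an analogue of the CR invariant powers of the sub-Laplacian, and of the even contact powers of the symplectic Dirac operator.

\begin{corollary}\label{cor:powers}
Let $\gamma$ be the highest root, and let $\lambda\in\Lambda^+$ satisfy $k=\langle\lambda,\gamma^\vee\rangle\in\N$. A non-zero homomorphism $N(\lambda-k\gamma)\to N(\lambda)$ exists if and only if $\supp\beta(\lambda)$ is of type $A_m$ $(m\geq1)$, $C_m$ $(m\geq3)$ or $F_4$. In that case, every module $\mV$ of type $\lambda$ gives an equivariant operator of order $2k$ between two bundles which differ only by a twist with a character.
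\end{corollary}

\begin{proof}
The root $\beta(\lambda)\in\Psi$ is positive, since $\langle\lambda_0,\beta(\lambda)\rangle=k$. For $\mu=s_\gamma\lambda=\lambda-k\gamma$ we have $\beta'(\mu)=-\beta(\lambda)$, so the case (d) applies. The functor $T_\lambda^\mu$ is the twist by the character $-k\gamma$ of $\gol$.
\end{proof}

We illustrate Theorem \ref{thm:main} by three examples.

\begin{enumerate}
\item[1)] Let $\gog$ be of type $D$ or $E$, and let $\lambda$ be dominant, regular and integral. We identify roots with coroots, so that $\beta(\lambda)=\gamma$. Let $\alpha_0$ be the simple root not orthogonal to $\gamma$. The pair $(\gamma,\beta')$ is resonant exactly when $\beta'$ is $\gamma$, $\gamma-\alpha_0$, the highest root of a simple factor of $\gol$, or $-\alpha_0$. For $E_8$ and the trivial line bundle, these give the identity and operators of orders $1$, $12$ and $30$. There is no operator into top-degree forms, in contrast with CR geometry.

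\item[2)] Let $\gog=\mathfrak{so}(8,\C)$ and $\lambda=\rho-\gamma$, which is singular. Again $\beta(\lambda)=\gamma$, but now $\gamma-\alpha_0$ gives the identity. The non-trivial operators on this line bundle are three systems of order two and one system of order three. These are the systems found in \cite{BKZ} and \cite{Kubo}, and we see that there are no others.

\item[3)] Let $\gog=\mathfrak{sp}(2n+2,\C)$ and $\lambda=(t,n-\frac12,\dots,\frac32,\frac12)$. The Segal--Shale--Weil representation, twisted by a character, is of type $\lambda$, and $\tilde\gamma=\veps_1$.

If $t\notin\frac12\Z$, then $\cB=\{\veps_1\}$ and there is no non-trivial operator. If $t\in\Z$, then $\Psi$ is of type $B_1\times D_n$, and the case (d) gives one operator, of order $2t$, for $t>0$. If $t\in\frac12+\Z$, then $\Psi$ is of type $D_{n+1}$ and $\cB=\{\pm\veps_i\}$. The resonant pairs of distinct elements are those which differ by a simple root, and the pairs $(\veps_i,-\veps_i)$ with $i\leq n$. The latter give an operator of order $2t$ for $t>0$. The former give an operator of order $t-n+\frac12$ for $t>n$ and, if $n=1$, a second one of order $t+\frac12$.

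These are the contact powers of the symplectic Dirac operator and the twistor operators of \cite{KS}.
\end{enumerate}

\subsection{Bernstein--Gelfand--Gelfand resolutions}

For highest weight modules, resolutions in non-integral character go back to Gabber and Joseph \cite{GJ2}. Lemma \ref{lem:functors} extends them to all inducing modules of type $\lambda$.

\begin{corollary}\label{cor:bgg}
Let $\gop$ be any standard parabolic subalgebra of a semisimple Lie algebra $\gog$, and suppose that $\langle\lambda,\alpha^\vee\rangle\notin-\N_0$ for all $\alpha\in\Delta^+$. For every $\gol$-module $\mV$ of type $\lambda$ there is an exact sequence, natural in $\mV$,
\[
\cdots\to C_2\to C_1\to C_0=M^\gog_\gop(\mV),\qquad
C_k=\bigoplus_{w\in W^\gop_\lambda,\ \ell(w)=k}M^\gog_\gop(T_\lambda^{w\lambda}\mV),
\]
where $\ell$ is the length function of $W_\lambda$.
\end{corollary}

\begin{proof}
For $\mV=\mL_\lambda$, this is Lepowsky's resolution \cite{Lep} for $(\gog',\gop')$, transported by Soergel's equivalence. Its differentials are given by maps from the modules $\mL_{w\lambda}$ into spaces of singular vectors. By Lemma \ref{lem:functors}, these maps are values of natural transformations, and so they define homomorphisms $C_{k+1}\to C_k$ for every $\mV$. In each eigenspace of the grading element we obtain a sequence in $\cF$. It is exact at $\mL_\lambda$, hence at every $\mV$.
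\end{proof}

In example 3) with $t\in n+\frac12+\N_0$, the dual sequence of differential operators begins with a twistor operator on symplectic spinors. Its shape is that of the Bernstein--Gelfand--Gelfand sequence of conformal geometry in dimension $2n$. On the flat model, this is a sequence of the kind anticipated in \cite{KS}.

\begin{appendices}

\section{Translation through a wall}
\label{app}

The principal block of the parabolic category $\cO$ of $(\gog',\gop')$ has a Koszul grading \cite{BGS}. We grade $N_\beta$ so that its simple quotient $L_\beta$ lies in degree $0$. All its other composition factors then lie in positive degrees. The shift $\langle1\rangle$ raises degrees by one, $\ext$ denotes extensions in the graded category, and
\[
E^i_j(\beta,\beta')=\ext^i(N_{\beta'}\langle j\rangle,N_\beta).
\]
These spaces are finite-dimensional.

Fix $\alpha\in\Pi$ and $s=s_\alpha$. Let $T$ be the translation functor onto the wall of $\alpha$, and $T^*$ the translation out of it. They are exact and biadjoint. The functor $\theta=T^*T$ has a self-adjoint graded lift with the following properties, see \cite{Str} and \cite{Maz}.
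\begin{enumerate}
\item[1)] $\theta L_\beta\neq0$ if and only if $\beta_\alpha<0$, and $\theta N_\beta=0$ if $\beta_\alpha=0$.
\item[2)] If $\beta_\alpha>0$, the standard homomorphism $N_{s\beta}\langle1\rangle\to N_\beta$ induces an isomorphism $\theta N_{s\beta}\langle1\rangle\simeq\theta N_\beta$, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to N_\beta\langle1\rangle\to\theta N_\beta\to N_{s\beta}\to0 .
\end{equation}
Up to non-zero scalars, its maps are the unit of adjunction at $N_\beta$ and the counit at $N_{s\beta}$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
The rule (R0) holds because the $N_\beta$ are the standard objects of a highest weight category, and $x\leq y$ in the Bruhat order implies $x^{-1}\tilde\gamma-y^{-1}\tilde\gamma\geq0$.

If $\beta'_\alpha=0$, then $\ext^i(N_{\beta'}\langle j\rangle,\theta N_\beta)=0$ for all $i,j$ by self-adjointness. The long exact sequence of \eqref{eq:ses} gives the first half of (R2). The second half follows in the same way from \eqref{eq:ses} for $s\beta'$.

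Let $\beta_\alpha>0>\beta'_\alpha$, and put
\[
X^i_j=\ext^i(N_{\beta'}\langle j+1\rangle,\theta N_\beta)\simeq\ext^i(\theta N_{s\beta'}\langle j\rangle,N_\beta)\simeq\ext^i(N_{s\beta'}\langle j\rangle,\theta N_\beta).
\]
Inserting \eqref{eq:ses} into the three expressions, we obtain long exact sequences
\begin{align}
\cdots\to E^i_j(\beta,\beta')\to X^i_j&\to E^i_{j+1}(s\beta,\beta')\to E^{i+1}_j(\beta,\beta')\to\cdots,\label{eq:les1}\\
\cdots\to E^i_j(\beta,\beta')\to X^i_j&\to E^i_{j+1}(\beta,s\beta')\to E^{i+1}_j(\beta,\beta')\to\cdots,\label{eq:les2}\\
\cdots\to E^i_{j-1}(\beta,s\beta')\to X^i_j&\to E^i_j(s\beta,s\beta')\to E^{i+1}_{j-1}(\beta,s\beta')\to\cdots.\label{eq:les3}
\end{align}
The first arrows in \eqref{eq:les1} and \eqref{eq:les2} are induced by the unit and by the counit. Under the two adjunctions, both become the map
\[
\Ext^i(N_{\beta'},N_\beta)\to\Ext^i(TN_{\beta'},TN_\beta)
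\]
induced by $T$, up to non-zero scalars. So they have the same kernel. Counting dimensions, we get $E^i_j(s\beta,\beta')\simeq E^i_j(\beta,s\beta')$, which is (R1).

For $i=0$ the map induced by $T$ is bijective by \eqref{eq:T}, so $X^0_j\simeq E^0_j(\beta,\beta')$. Now \eqref{eq:les3} and (R1) give the exact sequence in (R3). The last assertion of (R3) follows by combining \eqref{eq:les1} with \eqref{eq:les3} and (R1).

Finally, $\theta$ annihilates the kernel and the cokernel of $N_{s\beta}\langle1\rangle\to N_\beta$, but it does not annihilate $L_{\beta'}$. Hence $[N_\beta:L_{\beta'}\langle j\rangle]=[N_{s\beta}:L_{\beta'}\langle j-1\rangle]$. In the situation of (R4) we can apply this $k$ times and obtain
\[
\dim E^0_j(\beta,\beta')\leq[N_\beta:L_{\beta'}\langle j\rangle]=[N_{s_{\alpha_1}\cdots s_{\alpha_k}\beta}:L_{\beta'}\langle j-k\rangle].
\]
For $j\leq k$ the right-hand side is zero unless $\beta'=s_{\alpha_1}\cdots s_{\alpha_k}\beta$.
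\end{proof}

\end{appendices}

\end{document}
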